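\documentclass[reqno,a4paper]{amsart}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\vphi}{\varphi}
\newcommand*{\mbeta}{\mathcal{M}_{\beta}(m,\sigma^{\beta+1})}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Modified Log-Sobolev Inequalities: A Short Proof]{A Short Proof of the Modified\\ Log-Sobolev Inequalities for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Adamczak and Strzelecki on modified log-Sobolev inequalities for convex functions of independent random variables with regular tails. A pointwise inequality reduces the entropy bound to a Poincar\'e inequality and an estimate of the distance to a single sublevel set.

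The argument covers the whole range from the exponential to the Gaussian case. It also applies under the weaker condition of Gozlan, Roberto, Samson, Shu, and Tetali, without using transport-entropy inequalities.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
Talagrand \cite{Tal} discovered that convex Lipschitz functions of independent bounded random variables concentrate at a rate which does not depend on the dimension. Ledoux \cite{Led1} derived the upper tail bound from a log-Sobolev inequality restricted to convex functions. For unbounded variables, such inequalities require some regularity of the tails. Bobkov and G\"otze \cite{BG} found the exact condition for the convex Poincar\'e inequality on the line, and Adamczak \cite{A} gave a sufficient one for the convex log-Sobolev inequality.

Adamczak and Strzelecki \cite{AS} joined these two conditions by a one-parameter family. They proved that it yields convex versions of the modified log-Sobolev inequalities of Bobkov and Ledoux \cite{BL} and of Gentil, Guillin, and Miclo \cite{GGM}. The purpose of this note is to give a simpler proof of their theorem.

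\subsection{Main results}
Throughout, $\beta\in[0,1]$ and $p=1+\beta$. For $\beta>0$ we also put $q=1+1/\beta$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the $\ell_q^n$ norm. The entropy of a positive random variable is $\Ent Y=\EE Y\log Y-\EE Y\log\EE Y$, with the value $\infty$ when $\EE Y\log Y=\infty$.

\begin{definition}[\cite{AS}]\label{def:class}
Let $m>0$ and $\sigma\ge0$. The law of a real random variable $X$ belongs to $\mbeta$ if
\[
\int_x^\infty y^\beta\,\PP(X\ge y)\,dy\le\sigma^{\beta+1}\PP(X\ge x)\qquad\text{for all }x\ge m,
\]
and the same holds for $-X$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $X=(X_1,\ldots,X_n)$ has independent coordinates with laws in $\mbeta$. Let $\vphi\colon\RR^n\to\RR$ be of class $C^1$ and convex in each variable.
\begin{enumerate}
\item[(i)] If $\beta\in(0,1]$, then
\[
\Ent e^{\vphi(X)}\le C(\beta,m,\sigma)\,\EE\big(|\nabla\vphi(X)|^2\lor\|\nabla\vphi(X)\|_q^q\big)e^{\vphi(X)}.
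\]
\item[(ii)] If $\beta=0$ and $|\partial_i\vphi|\le c$ for all $i$, where $c>0$ and $c\sigma<1$, then
\[
\Ent e^{\vphi(X)}\le C(m,\sigma,c)\,\EE|\nabla\vphi(X)|^2e^{\vphi(X)}.
\]
\end{enumerate}
\end{theorem}

With $c=1/(2(m+3\sigma))$ in (ii), this is the main theorem of \cite{AS}, including the extension to separately convex functions noted there.

\begin{remark}
The range $c\sigma<1$ is optimal. For $\sigma>0$ the density $e^{-|x|/\sigma}/(2\sigma)$ defines a law in $\mathcal{M}_0(m,\sigma)$ with $\EE e^{\lambda X}=(1-\lambda^2\sigma^2)^{-1}$. Hence $\Ent e^{\lambda X}/\EE e^{\lambda X}\to\infty$ as $\lambda\uparrow1/\sigma$.
\end{remark}

We use only one consequence of Definition~\ref{def:class}. Let $M$ be a median of a real random variable $X$, and for $c>0$ put
\[
\Psi(t)=(t+t^2)e^{ct^p},\qquad t\ge0.
\]
This function is increasing and dominates each of $t$, $t^2$, and $t^pe^{ct^p}$. The property we need is the \emph{overshoot bound}
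\begin{equation}\label{eq:over}
\EE\,\Psi(\dist(X,J))\le K\,\PP(X\notin J)\quad\text{for every closed interval }J\ni M.
\end{equation}
Here $J$ may be unbounded or a single point.

The idea is as follows. Normalize $\vphi(M)=0$. Where $\vphi\le1$, the entropy integrand is at most $\vphi^2$. At a point at distance $d>0$ from $\{\vphi\le1\}$, convexity gives $\vphi-1\le d|\vphi'|$, so $\vphi-1$ is at most $cd^p$ or at most $c^{-1/\beta}|\vphi'|^q$. The second alternative produces the $\ell_q$ term of the theorem. By \eqref{eq:over}, the first costs a multiple of $\PP(\vphi(X)>1)\le\EE\vphi(X)^2$. So only $\EE\vphi(X)^2$ is left, and a Poincar\'e inequality bounds it.

\subsection{Relation to other results}
We know of two earlier routes to these inequalities for general $\beta$. The proof in \cite{AS} extends that of \cite{A}. It bounds the entropy by a double integral and splits the domain according to signs, the minimizer of $\vphi$, and the size of $\vphi'$. Its main lemma \cite[Lemma~2.4]{AS} takes several pages and includes two absorption arguments.

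The second route goes through the weak transport-entropy inequalities of \cite{GRST}. Gozlan, Roberto, Samson, Shu, and Tetali \cite{GRSST} characterized them on the line, and they imply the convex modified log-Sobolev inequalities (see \cite{AS,SS}). This approach relies on duality, Hamilton--Jacobi equations, and a structure theorem for optimal weak couplings. It also gives lower tail estimates, which we do not address. For $\beta=0$ see in addition \cite{FMNW} and \cite{AS2}. The latter deduces an inequality of type (ii) from the convex Poincar\'e inequality.

The proof below takes from the literature only the tensorization of entropy, but several of its ingredients are familiar. Conditions like \eqref{eq:over} appear in the work of Gozlan \cite{Goz}. So does the division of a transport inequality into a Poincar\'e part and a part governed by overshoots, which is used again in \cite{GRSST,SS}. Treating small and large values of a function separately is standard for modified log-Sobolev inequalities; see e.g.\ \cite{GGM}. Our initial bound on the entropy is the one used in \cite{BL} and, with a normalization at the median, in \cite{AS2}. The moment estimate in Lemma~\ref{lem:over} is classical in reliability theory (cf.\ \cite{BP}). Lemma~\ref{lem:poinc} is a variant of the convex Poincar\'e inequality of \cite{BG}, proved by integration over level sets (cf.\ \cite[Lemma~1]{A}) and the usual argument for Hardy's inequality. What we have not found elsewhere is the pointwise reduction of Lemma~\ref{lem:point}, which replaces both the double integral and the transport theory.

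\subsection{Organization of the paper}
Section~\ref{sec:proofs} contains the complete proof of Theorem~\ref{thm:main}. In Section~\ref{sec:remark}, which that proof does not use, we check that the argument also works under the condition of \cite{GRSST}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Technical lemmas}
In this subsection $X$ is a real random variable and $M$ is a median of $X$.

\begin{lemma}\label{lem:over}
If the law of $X$ is in $\mbeta$, $c>0$, and $cp\sigma^p<1$, then \eqref{eq:over} holds with $K=K(\beta,m,\sigma,c)$.
\end{lemma}

\begin{proof}
Put $Z=(X_+)^p$ and $s=p\sigma^p$. After the substitution $w=y^p$, Definition~\ref{def:class} gives $\EE(Z-z)_+\le s\,\PP(Z\ge z)$ for $z\ge m^p$. Taking limits from the right in $z$, we obtain the case $k=1$ of
\begin{equation}\label{eq:mom}
\EE(Z-z)_+^k\le k!\,s^k\,\PP(Z>z),\qquad z\ge m^p,\quad k=1,2,\ldots
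\end{equation}
To pass from $k$ to $k+1$, integrate over $[z,\infty)$ and apply the case $k=1$.

In particular, $(M_+)^p\le2\EE Z\le2(m^p+s)$. The same applies to $-X$, so $|M|\le r:=(2m^p+2s)^{1/p}$.

Fix $a\ge M$ and put $b=a+2r\ge m$ and $W=(Z-b^p)_+$. Then $X\le(b^p+W)^{1/p}\le b+W^{1/p}$, that is, $X-a\le2r+W^{1/p}$. Choose $\theta>c$ with $\theta s<1$. Since $(2r+w^{1/p})^p/w\to1$ as $w\to\infty$, the constant
\[
A=\sup_{w\ge0}\Psi(2r+w^{1/p})e^{-\theta w}
\]
is finite. Expanding the exponential and using \eqref{eq:mom} with $z=b^p$, we get
\[
\EE\,\Psi((X-a)_+)\le A\,\EE e^{\theta W}1_{\{X>a\}}\le A\sum_{k\ge0}(\theta s)^k\,\PP(X>a).
\]
Apply this at the right endpoint of $J$, and its version for $-X$ at the left endpoint, omitting infinite endpoints. The sum is \eqref{eq:over} with $K=A/(1-\theta s)$.
\end{proof}

\begin{lemma}\label{lem:poinc}
Assume \eqref{eq:over}. If $\vphi\colon\RR\to\RR$ is convex and $C^1$, and $\vphi(M)=0$, then
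\[
\EE\vphi(X)^2\le(4K^2+2K)\,\EE\vphi'(X)^2e^{\vphi(X)}.
\]
\end{lemma}

\begin{proof}
We may assume that $I=\EE\vphi'(X)^2e^{\vphi(X)}$ is finite. The function $\vphi_+^2$ is convex and $C^1$, with minimum $0$ at $M$. Let $g=2\vphi_+|\vphi'|$ be the modulus of its derivative. The sets $J_t=\{g\le t\}$, $t>0$, are closed intervals containing $M$, and
\[
\vphi_+(x)^2=\Big|\int_M^xg(y)\,dy\Big|=\int_0^\infty\dist(x,J_t)\,dt.
\]
By \eqref{eq:over} and the Cauchy--Schwarz inequality,
\[
\EE\vphi_+(X)^2\le K\,\EE g(X)\le2K\sqrt I\,\big(\EE\vphi_+(X)^2e^{-\vphi(X)}\big)^{1/2}.
\]
The last expectation is at most $1$, so the left-hand side is finite. That expectation is also at most $\EE\vphi_+(X)^2$, whence $\EE\vphi_+(X)^2\le4K^2I$.

For the negative part, the tangent at $M$ gives $\vphi_-(x)\le|\vphi'(M)||x-M|$. Thus \eqref{eq:over} with $J=\{M\}$ yields $\EE\vphi_-(X)^2\le K\vphi'(M)^2$. On one of the two closed half-lines with endpoint $M$ we have both $\vphi\ge0$ and $|\vphi'|\ge|\vphi'(M)|$. This half-line has probability at least $1/2$, so $\vphi'(M)^2\le2I$.
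\end{proof}

The last lemma involves no probability.

\begin{lemma}\label{lem:point}
Let $\vphi\colon\RR\to\RR$ be convex and $C^1$, and suppose that $J=\{\vphi\le1\}$ is nonempty. If $\beta>0$, then on all of $\RR$,
\[
(\vphi-1)e^\vphi+1\le\vphi^2+ec\,\Psi(\dist(\cdot,J))+c^{-1/\beta}|\vphi'|^qe^\vphi.
\]
If $\beta=0$ and $|\vphi'|\le c$, the same holds without the last term.
\end{lemma}

\begin{proof}
On $J$ we have $1-(1-\vphi)e^\vphi\le1-(1-\vphi)(1+\vphi)=\vphi^2$.

Let $x\notin J$, $d=\dist(x,J)$, and $v=\vphi(x)-1>0$. Since $1\le\vphi(x)^2$, it suffices to bound $ve^{\vphi(x)}$ by the remaining terms. If $v\le cd^p$, then
\[
ve^{\vphi(x)}\le ec\,d^pe^{cd^p}\le ec\,\Psi(d).
\]
Otherwise convexity gives $cd^p<v\le d|\vphi'(x)|$, so $cd^\beta<|\vphi'(x)|$. For $\beta=0$ this contradicts the hypothesis. For $\beta>0$ it gives $v\le d|\vphi'(x)|\le c^{-1/\beta}|\vphi'(x)|^q$.
\end{proof}

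\subsection{Proof of Theorem~\ref{thm:main}}
For $y,a>0$ let $D(y,a)=y\log(y/a)-y+a\ge0$. Minimizing over $a$ gives the standard formula
\begin{equation}\label{eq:var}
\Ent Y=\inf_{a>0}\EE D(Y,a)=\EE D(Y,\EE Y),
\end{equation}
which holds in $[0,\infty]$ if we set $D(y,\infty)=\infty$. We also use the tensorization of entropy \cite[Proposition~5.6]{Led2}: if $Y$ is a positive function of independent random variables $X_1,\ldots,X_n$, then
\begin{equation}\label{eq:tensor}
\Ent Y\le\sum_{i=1}^n\EE\Ent_iY,
\end{equation}
where $\Ent_i$ is taken in $X_i$ with the other variables fixed.\footnote{No integrability has to be assumed. Apply the bounded case to $Y\land k$. Since $D(y\land k,a\land k)\le D(y,a)$, formula \eqref{eq:var} gives $\Ent_i(Y\land k)\le\Ent_iY$. By \eqref{eq:var} and Fatou's lemma, $\Ent Y\le\liminf_{k\to\infty}\Ent(Y\land k)$.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
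In case (i) take $c=1/(1+p\sigma^p)$, and in case (ii) take the given $c$. By Lemma~\ref{lem:over}, all the $X_i$ satisfy \eqref{eq:over} with the same constant $K$.

First let $n=1$. Adding a constant to $\vphi$ multiplies both sides of the desired inequality by the same factor, so we may assume $\vphi(M)=0$. Then $J=\{\vphi\le1\}$ is a closed interval containing $M$, and $\PP(X\notin J)\le\EE\vphi(X)^2$. We use in turn \eqref{eq:var} with $a=1$, Lemma~\ref{lem:point} with \eqref{eq:over}, and Lemma~\ref{lem:poinc}:
\begin{align*}
\Ent e^{\vphi(X)}
&\le\EE\big((\vphi(X)-1)e^{\vphi(X)}+1\big)\\
&\le(1+ecK)\,\EE\vphi(X)^2+c^{-1/\beta}\,\EE|\vphi'(X)|^qe^{\vphi(X)}\\
&\le\EE\big(B\vphi'(X)^2+c^{-1/\beta}|\vphi'(X)|^q\big)e^{\vphi(X)},
\end{align*}
where $B=(1+ecK)(4K^2+2K)$. Here and below, the terms containing $q$ are absent in case (ii).

For general $n$, apply this bound in each variable and sum using \eqref{eq:tensor}:
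\[
\Ent e^{\vphi(X)}\le\EE\big(B|\nabla\vphi(X)|^2+c^{-1/\beta}\|\nabla\vphi(X)\|_q^q\big)e^{\vphi(X)}.
\]
This proves (i) with $C=B+c^{-1/\beta}$ and (ii) with $C=B$.
\end{proof}

\section{A remark about the transport condition}\label{sec:remark}

Let $\xi$ have density $\frac12e^{-|x|}$. Every law on the line is the law of $U(\xi)$ for a nondecreasing left-continuous map $U$. For the exponents considered here, the condition of \cite{GRSST} is that for some $L>0$,
\begin{equation}\label{eq:U}
U(x+u)-U(x)\le L(1+u)^{1/p},\qquad x\in\RR,\ u\ge0.
\end{equation}
For $\beta>0$ it is strictly weaker than membership in some class $\mbeta$; see \cite{AS}. Shu and Strzelecki \cite{SS} showed that it is necessary for the inequality in Theorem~\ref{thm:main}(i), among laws with all exponential moments finite. Its sufficiency, which they obtain from \cite{GRSST}, follows directly from Section~\ref{sec:proofs}.

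\begin{proposition}
Theorem~\ref{thm:main} remains true if the laws of the $X_i$ satisfy \eqref{eq:U} instead of belonging to $\mbeta$. The constant in {\rm(i)} then depends only on $\beta$ and $L$. In {\rm(ii)} the condition $c\sigma<1$ is replaced by $cL<1$, and the constant depends only on $c$ and $L$.
\end{proposition}

\begin{proof}
It suffices to verify \eqref{eq:over} for $X=U(\xi)$, $M=U(0)$, and $0<c<L^{-p}$ (cf.\ \cite{Goz}). Let $a\ge M$ satisfy $\PP(X>a)>0$, and put $x=\sup\{y:U(y)\le a\}\in[0,\infty)$. The events $\{X>a\}$ and $\{\xi>x\}$ agree almost surely. Applying \eqref{eq:U} at points increasing to $x$ gives $U(x+u)-a\le L(1+u)^{1/p}$ for $u>0$. Conditionally on $\xi>x$, the variable $\xi-x$ is standard exponential. Therefore
\[
\EE\,\Psi((X-a)_+)\le\PP(X>a)\int_0^\infty\Psi\big(L(1+u)^{1/p}\big)e^{-u}\,du,
\]
and the integral is finite because $cL^p<1$. The same argument applies to the left tail, and adding the two bounds gives \eqref{eq:over}.
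\end{proof}

\end{document}
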